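\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{introthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{citethm}[lemma]{Theorem}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\rKh}{\widetilde{\Kh}}
\newcommand{\rE}{\widetilde{E}}
\newcommand{\BS}{\mathrm{BS}}
\newcommand{\BN}{\mathrm{BN}}
\newcommand{\Lee}{\mathrm{Lee}}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Link splitting and torsion in Khovanov homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

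\begin{abstract}
We show that, for every link and every choice of weights, the Batson--Seed link splitting spectral sequence is a degeneration of the Lee spectral sequence (of the Bar-Natan spectral sequence, in characteristic $2$). In particular, its first differential never has larger rank than Lee's. We deduce a lower bound on the number of $\ZZ/2$ summands in Khovanov homology. We also prove Shumakovitch's torsion conjecture for links whose splitting spectral sequences have no differentials after the first. We do not prove the conjecture for all links.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The integral Khovanov homology of almost every link in the tables contains $2$-torsion. The known exceptions are the \emph{forests of unknots}, the links built from unknots and Hopf links by connected sums and split unions. Shumakovitch predicted that there are no others.

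\begin{conjecture}[{\cite[Conjecture 1]{Shu14}}]\label{conj}
If $\Kh(L;\ZZ)$ has no $2$-torsion, then $L$ is a forest of unknots.
\end{conjecture}

Shumakovitch proved this for alternating links~\cite{Shu14} and went on to study homologically thin links~\cite{Shu21}. Przytycki--Sazdanovi\'c found torsion for large classes of semi-adequate links~\cite{PS14}, and Gujral--Wang proved the conjecture for knots of unknotting number one~\cite{GW}. Very recently, Cheng proved it for all knots~\cite{Che}. As far as we know, it is open for links with two or more components.

There is an obvious route from knots to links. Batson--Seed constructed a spectral sequence from the Khovanov homology of a link to that of the split union of its components~\cite{BS}. If it collapses over $\QQ$ for a link with no $2$-torsion, then the components have no $2$-torsion either. They are then unknots by Cheng's theorem, and a theorem of Xie--Zhang~\cite{XZ} finishes the argument. What is missing is a reason why the splitting differentials should have anything to do with torsion. We supply one, by comparing them with the differentials of Lee~\cite{Lee} and Bar-Natan~\cite{BN,Tur}.

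Fix a field $k$ and a weight $w_K\in k$ for each component $K$ of $L$. Write $E_r^{\BS}(L,w)$ for the pages of the Batson--Seed spectral sequence. Write $E_r^{\Lee}(L)$ for the pages of the Lee spectral sequence if $\operatorname{char}k\neq2$, and of the Bar-Natan spectral sequence if $\operatorname{char}k=2$. Both are indexed so that $E_1=\Kh(L;k)$.

For a component $K$, there are also two spectral sequences starting at the reduced homology $\rKh(L,K;k)$ based on $K$. One is the Bar-Natan spectral sequence $\rE_r^{\BN}(L,K)$. The other is the spectral sequence $\rE_r^{\BS}(L,K)$ which splits $K$ from the rest of $L$. All four are recalled in Section~\ref{sec:ss}.

\begin{introthm}\label{thm:compare}
For every link $L$, field $k$, choice of weights $w$, component $K$, and integer $N\geq1$,
\[
\sum_{r=1}^N\dim E_r^{\BS}(L,w)\geq\sum_{r=1}^N\dim E_r^{\Lee}(L)
\quad\text{and}\quad
\sum_{r=1}^N\dim \rE_r^{\BS}(L,K)\geq\sum_{r=1}^N\dim \rE_r^{\BN}(L,K).
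\]
In particular, the rank of the first splitting differential is at most the rank of the first Lee (respectively Bar-Natan) differential. If the first $N$ Lee (respectively Bar-Natan) differentials vanish, then so do the first $N$ splitting differentials.
\end{introthm}

This is somewhat unexpected, since the splitting differentials lower the homological grading and the Lee differentials raise it. The explanation is that the two deformations of the Khovanov complex fit into a family over a plane. The restrictions of this family to all lines through the origin but one are isomorphic to the Lee deformation, and the remaining line gives the Batson--Seed deformation.

\begin{corollary}\label{cor:knight}
Suppose the components of $L$ are unknots and the weights are distinct. If the Batson--Seed spectral sequence has no differentials after the first, then neither does the Lee spectral sequence.
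\end{corollary}

Our first application to torsion holds for all links.

\begin{introthm}\label{thm:count}
Let $k$ have characteristic $2$. For any weights, the number of $\ZZ/2$ summands of $\Kh(L;\ZZ)$ is at least half the rank of the first differential in $E^{\BS}(L,w)$.
\end{introthm}

The second reduces Conjecture~\ref{conj} to a question about higher differentials.

\begin{introthm}\label{thm:forest}
Let $L$ be a link such that $\Kh(L;\ZZ)$ has no $2$-torsion, and take $k=\QQ$.
\begin{enumerate}
\item For every component $K$, the first differential in $\rE^{\BS}(L,K)$ vanishes.
\item Suppose that for every sublink $L'\subset L$ with at least two components, and every component $K$ of $L'$, the spectral sequence $\rE^{\BS}(L',K)$ has no differentials after the first. Then $L$ is a forest of unknots.
\end{enumerate}
\end{introthm}

\begin{remark}
Theorem~\ref{thm:forest} falls short of the full conjecture. For instance, it says that in a two-component counterexample both reduced splitting spectral sequences would have zero first differential, and at least one would have a nonzero later differential. We cannot exclude this. Remark~\ref{rem:limit} shows that the comparison behind Theorem~\ref{thm:compare} is not enough to do so.
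\end{remark}

\begin{remark}
The proofs use the homotopies which slide a dot across a crossing, due to Hedden--Ni~\cite{HN} and Batson--Seed~\cite{BS}; see also~\cite{BLS}. The operator $u_K$ of Section~\ref{sec:conj}, which is quadratic in these homotopies, is not new either. Such operators were introduced by Gorsky--Hogancamp--Mellit for triply graded homology~\cite{GHM} and brought to Khovanov homology by Sano~\cite{San1,San2}, and Lemma~\ref{lem:u} is a one-component form of their identity. Changes of basis by products of reverse saddles also appear in~\cite{San2,Che}. What we add is the use of these operators, one component at a time, to conjugate one deformation into another, together with the consequences above.
\end{remark}

Section~\ref{sec:alg} contains two lemmas on families of differentials. Section~\ref{sec:def} sets up the two deformations, and Section~\ref{sec:conj} proves the conjugation formula relating them. The theorems are proved in Section~\ref{sec:proofs}.

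\section{Algebraic background}\label{sec:alg}

Let $V$ be a finite-dimensional vector space over a field $k$, and let $D$ be a $k[s]$-linear endomorphism of $V[s]$ with $D^2=0$. The filtration of $V[s,s^{-1}]$ by powers of $s$ gives a spectral sequence which is periodic under multiplication by $s$. We write $E_r(D)$ for one period of its $r^{\text{th}}$ page, so $E_1(D)=H(V,D|_{s=0})$.

Over $k[[s]]$ the kernel of $D$ is a direct summand. Put the map $V[[s]]/\ker D\to\ker D$ in Smith normal form. This writes $V[[s]]$ as a direct sum of $f$ copies of $k[[s]]$ with zero differential and complexes
\[
k[[s]]\xrightarrow{\ s^{\ell_i}\ }k[[s]],\qquad \ell_i\geq0 .
\]
In these terms, $\dim E_r(D)=f+2\#\{i\mid \ell_i\geq r\}$, and the $r^{\text{th}}$ differential has rank $\#\{i\mid\ell_i=r\}$. These numbers do not change under extension of the ground field.

\begin{lemma}\label{lem:trunc}
For $N\geq1$, we have $\dim H\bigl(V[s]/(s^N),D\bigr)=\sum_{r=1}^N\dim E_r(D)$.
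\end{lemma}
\begin{proof}
A summand with zero differential contributes $N$ to each side. A summand with differential $s^\ell$ contributes $2\min(\ell,N)$ to each side.
\end{proof}

\begin{lemma}\label{lem:semicont}
Let $D(s,y)$ be a $k[s,y]$-linear endomorphism of $V[s,y]$ with square zero, and let $\lambda$ be an indeterminate. Suppose that $D(s,\lambda s)$ is conjugate to $D(s,0)$ over $k(\lambda)[s]$. Then for all $N\geq 1$,
\[
\sum_{r=1}^N\dim E_r\bigl(D(0,y)\bigr)\geq\sum_{r=1}^N\dim E_r\bigl(D(s,0)\bigr).
\]
\end{lemma}
\begin{proof}
Put $\mu=\lambda^{-1}$. The substitution $s=\mu y$ identifies $k(\lambda)[s]/(s^N)$ with $k(\lambda)[y]/(y^N)$ and carries $D(s,\lambda s)$ to $D(\mu y,y)$. In a $k$-basis of $V[y]/(y^N)$, the map $D(\mu y,y)$ is a matrix $M(\mu)$ with entries in $k[\mu]$. By hypothesis, its rank over $k(\mu)$ equals the rank of $D(s,0)$ on $V[s]/(s^N)$. The matrix $M(0)$ represents $D(0,y)$, and $\rank M(0)\leq\rank M(\mu)$.

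The homology of a differential on $V[y]/(y^N)$ has dimension $N\dim V$ minus twice its rank. So the result follows from Lemma~\ref{lem:trunc}.
\end{proof}

\section{Two deformations of the Khovanov complex}\label{sec:def}

\subsection{Dots and reverse saddles}
Let $R$ be a commutative $\ZZ[h,t]$-algebra. We use the Frobenius algebra $A=R[X]/(X^2-hX-t)$, whose comultiplication is the $A$-bimodule map determined by
\[
\Delta(1)=1\otimes X+X\otimes1-h\,(1\otimes1);
\]
see~\cite{Kho}. Fix a connected diagram of an oriented link $L$, and order its crossings. Let $C$ be the sum, over the complete resolutions $v$, of the tensor product of one copy of $A$ for each circle of $v$.

For a crossing $c$, let $d_c$ be the saddle map which changes $v_c$ from $0$ to $1$, and let $\chi_c$ be the saddle map which changes $v_c$ from $1$ to $0$. Each is multiplied by the sign $(-1)^{\sum_{c'<c}v_{c'}}$, and each is zero on the remaining resolutions. The differential on $C$ is $d=\sum_c d_c$. For $h=t=0$ this is the Khovanov complex.

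For an edge $e$ of the diagram, let $X_e$ be multiplication by $X$ on the circle containing $e$. We call these operators \emph{dots}. Brackets denote supercommutators, with $d_c$ and $\chi_c$ odd and dots even.

\begin{lemma}\label{lem:rel}
The dots commute with each other, with $d$, and with each $\chi_c$. The $\chi_c$ anticommute and square to zero. If $e$ and $e'$ are opposite edges at $c$, then
\begin{equation}\label{eq:local}
[d,\chi_c]=X_e+X_{e'}-h\qquad\text{and}\qquad (X_e-X_{e'})\chi_c=0.
\end{equation}
\end{lemma}
\begin{proof}
Multiplication and comultiplication are $A$-bimodule maps. So saddles commute with dots, and the dots on the four edges at $c$ all have the same composite with $\chi_c$. Saddles at different crossings commute before the signs are inserted, and hence anticommute afterwards. The relation $\chi_c^2=0$ is clear.

It follows that $[d,\chi_c]=d_c\chi_c+\chi_cd_c$. On each resolution, this is the saddle at $c$ followed by its reverse. In both resolutions of $c$, the edges $e$ and $e'$ lie on different arcs near $c$. If these arcs belong to different circles, the composite is $\Delta\circ m$, which is multiplication by $\Delta(1)$. If they belong to one circle, it is $m\circ\Delta=2X-h$. In both cases it equals $X_e+X_{e'}-h$.
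\end{proof}

Let $\mathcal A$ be the $R$-algebra of endomorphisms of $C$ generated by the dots and the $\chi_c$. By Lemma~\ref{lem:rel}, $\mathcal A$ is supercommutative, and $\partial=[d,\,\cdot\,]$ is an odd derivation of $\mathcal A$ which kills the dots.

\subsection{Sliding a dot around a component}
Color the complementary regions of the diagram in checkerboard fashion. Set $\sigma(e)=1$ if the black region is on the left of the oriented edge $e$, and $\sigma(e)=-1$ otherwise. Then $\sigma$ alternates along each component, and it takes opposite values on the two incoming edges at each crossing.

Let $K$ be a component with a basepoint $p$. Starting from $p$, list the edges of $K$ in order as $e_0,e_1,\dots,e_m=e_0$. Let $c_j$ be the crossing between $e_{j-1}$ and $e_j$, so that each self-crossing of $K$ is listed twice. Define
\[
x_j=\begin{cases}X_{e_j}&\sigma(e_j)=1\\ h-X_{e_j}&\sigma(e_j)=-1,\end{cases}
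\qquad\qquad \xi_j=\sigma(e_{j-1})\,\chi_{c_j}.
\]
Since $\sigma(e_j)=-\sigma(e_{j-1})$, the relations~\eqref{eq:local} become
\begin{equation}\label{eq:slide}
\partial\xi_j=x_{j-1}-x_j\qquad\text{and}\qquad(x_{j-1}+x_j)\,\xi_j=h\,\xi_j.
\end{equation}
Put
\[
\Xi_K=\sum_{j=1}^m\xi_j\qquad\text{and}\qquad Z_K=2x_0-h=\pm(2X_{p}-h),
\]
where $X_p=X_{e_0}$. Then $\partial\,\Xi_K=x_0-x_m=0$ and $Z_K^2=h^2+4t$.

Given weights $w_K\in R$, let $\Xi_w=\sum_Kw_K\Xi_K$. Collecting the two terms at each crossing gives
\[
\Xi_w=\sum_c s(c)\,\bigl(w_{\mathrm{over}}(c)-w_{\mathrm{under}}(c)\bigr)\,\chi_c,
\]
where $s(c)$ is the value of $\sigma$ on the incoming overstrand at $c$. For $h=t=0$, this is the perturbation of the differential introduced in~\cite{BS}. Since $\partial\,\Xi_w=0$ and $\Xi_w^2=0$, we have
\[
(d+y\,\Xi_w)^2=0
\]
for a further variable $y$.

\subsection{The spectral sequences}\label{sec:ss}
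Fix a field $k$ and weights $w_K\in k$. If $\operatorname{char}k\neq2$, set $h=0$ and $s=t$. If $\operatorname{char}k=2$, set $t=0$ and $s=h$. In either case
\[
D(s,y)=d+y\,\Xi_w
\]
is a differential on $V[s,y]$, where $V$ is the vector space underlying the Khovanov complex. In the notation of Section~\ref{sec:alg},
\[
E_r^{\Lee}(L)=E_r\bigl(D(s,0)\bigr)\qquad\text{and}\qquad E_r^{\BS}(L,w)=E_r\bigl(D(0,y)\bigr).
\]

For the reduced versions, let $k$ be any field, set $t=0$, and pass to the quotient $C/X_pC$, where $p\in K$. The operators above commute with $X_p$, so they act on this quotient. Let $\widetilde D(h,y)$ be the differential induced by $d+y\,\Xi_K$. Then
\[
\rE_r^{\BN}(L,K)=E_r\bigl(\widetilde D(h,0)\bigr)\qquad\text{and}\qquad\rE_r^{\BS}(L,K)=E_r\bigl(\widetilde D(0,y)\bigr).
\]
The $r^{\text{th}}$ splitting differential changes the (homological, quantum) bigrading by $(1-2r,-2r)$.

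\begin{citethm}[{\cite[Theorem 1.1]{BS}}]\label{thm:BS}
For $a\in k$, let $L_a$ be the sublink formed by the components of weight $a$. Then $\dim E^{\BS}_\infty(L,w)=\prod_a\dim\Kh(L_a;k)$, where the product is over the weights which occur.
\end{citethm}

We also need the reduced form of this theorem,
\begin{equation}\label{eq:redBS}
\dim\rE^{\BS}_\infty(L,K)=\dim\rKh(K;k)\cdot\dim\Kh(L\setminus K;k),
\end{equation}
which has the same proof. With $y$ inverted, Batson--Seed pass from the complex of $L$ to that of a split diagram by two kinds of equivalences. One changes a crossing between components of different weights, by rescaling its two resolutions. The other performs a Reidemeister move. Cut $L$ open at $p$ and carry out these moves in the resulting tangle. The equivalences are then linear over $k[X_p]/(X_p^2)$, so they descend to the reduced complexes.

\section{The conjugation formula}\label{sec:conj}

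We return to an arbitrary $\ZZ[h,t]$-algebra $R$. For a component $K$, with notation as above, let
\[
u_K=\sum_{1\leq i<j\leq m}\xi_i\xi_j.
\]

\begin{lemma}\label{lem:u}
We have $\partial u_K=Z_K\,\Xi_K$.
\end{lemma}
\begin{proof}
By the first relation in~\eqref{eq:slide},
\[
\partial(\xi_i\xi_j)=(x_{i-1}-x_i)\,\xi_j-(x_{j-1}-x_j)\,\xi_i.
\]
Sum over $i<j$ and collect the terms containing each $\xi_j$. The sums telescope, and $x_m=x_0$, so
\[
\partial u_K=\sum_j\bigl((x_0-x_{j-1})-(x_j-x_m)\bigr)\xi_j=\sum_j(2x_0-x_{j-1}-x_j)\,\xi_j.
\]
By the second relation in~\eqref{eq:slide}, this equals $(2x_0-h)\,\Xi_K$.
\end{proof}

Lemma~\ref{lem:u} says that deforming $d$ in the direction $Z_K\Xi_K$ is trivial to first order. In fact it is trivial to all orders, and no denominators are needed.

\begin{proposition}\label{prop:conj}
For each component $K$, let $a_K$ be a polynomial in the dots with coefficients in $R$. Then there is an $R$-linear automorphism $g$ of $C$, commuting with all the dots, such that
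\[
g^{-1}\,d\,g=d+\sum_Ka_KZ_K\,\Xi_K.
\]
\end{proposition}
\begin{proof}
Consider an element $\alpha=a_K\xi_i\xi_j$ of $\mathcal A$, where $i<j$ index passages of $K$ through crossings. It is even and $\alpha^2=0$, so $1+\alpha$ is invertible. Each of the two terms of $\partial\alpha$ contains $\xi_i$ or $\xi_j$ as a factor, so $\alpha\,\partial\alpha=0$. Hence
\[
\partial(1+\alpha)=(1+\alpha)\,\partial\alpha.
\]
Let $g$ be the product of the elements $1+\alpha$ over all components $K$ and all pairs $i<j$. Even elements of $\mathcal A$ are central in $\mathcal A$. So the Leibniz rule and Lemma~\ref{lem:u} give
\[
dg-gd=\partial g=g\sum_\alpha\partial\alpha=g\sum_Ka_K\,\partial u_K=g\sum_Ka_KZ_K\,\Xi_K.
\]
Now multiply on the left by $g^{-1}$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Comparing the spectral sequences}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
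We check the hypothesis of Lemma~\ref{lem:semicont}, by applying Proposition~\ref{prop:conj} over $R=k(\lambda)[s]$.

Suppose $\operatorname{char}k=2$, so $s=h$ and $t=0$. Then $Z_K=h$ for every $K$. Taking $a_K=\lambda w_K$ conjugates $d$ to $d+\lambda h\,\Xi_w=D(s,\lambda s)$.

Suppose $\operatorname{char}k\neq2$, so $s=t$ and $h=0$. Then $Z_K^2=4t$. Taking $a_K=\lambda w_KZ_K/4$ conjugates $d$ to $d+\lambda t\,\Xi_w=D(s,\lambda s)$.

In the reduced case, $Z_K$ acts on $C/X_pC$ as $\epsilon h$ for some sign $\epsilon$. Take $a_K=\epsilon\lambda$, and take the other coefficients to be zero. The automorphism $g$ commutes with $X_p$. So it descends to the quotient, where it conjugates $\widetilde D(h,0)$ to $\widetilde D(h,\lambda h)$.

Both inequalities now follow from Lemma~\ref{lem:semicont}.

The two spectral sequences being compared have the same first page. So the case $N=2$ compares their second pages, which is the statement about ranks. If the first $N$ Lee or Bar-Natan differentials vanish, then the first $N+1$ pages of that spectral sequence all have the dimension of $E_1$. The inequality for $N+1$ forces the same for the splitting spectral sequence.
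\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:knight}]
Let $L$ have $n$ components. By Theorem~\ref{thm:BS} and the hypothesis, $\dim E_2^{\BS}=2^n$. So $\dim E_2^{\Lee}\leq2^n$ by Theorem~\ref{thm:compare}. On the other hand, $\dim E_\infty^{\Lee}=2^n$~\cite{Lee,Tur}.
\end{proof}

\begin{example}
Take $k=\QQ$ and distinct weights. For the torus link $T(2,4)$, both spectral sequences have pages of dimensions $6,4,4,\dots$, so the inequalities are equalities.

The Khovanov homology of $T(2,6)$ has generators in bigradings
\[
(0,4),\ (0,6),\ (2,8),\ (3,12),\ (4,12),\ (5,16),\ (6,16),\ (6,18).
\]
The Lee pages have dimensions $8,4,4,\dots$. The gradings force the splitting differentials to be $(6,18)\mapsto(5,16)$ on the first page and $(6,16)\mapsto(3,12)$ on the second. So the Batson--Seed pages have dimensions $8,6,4,\dots$, and the inequality is strict for $N\geq2$.
\end{example}

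\subsection{Torsion}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $b$ be the first Bar-Natan differential on $\Kh(L;\FF_2)$, and let $\beta$ be the Bockstein homomorphism associated to $\ZZ/4$. The rank of $\beta$ is the number of $\ZZ/2$ summands of $\Kh(L;\ZZ)$. By Theorem~\ref{thm:compare}, it suffices to show that $\rank b\leq2\rank\beta$. This follows from Shumakovitch's formula $b=\beta\nu+\nu\beta$~\cite[Lemma 3.2.A]{Shu21}, whose proof we recall.

Work over $\ZZ[h]$ with $t=0$, and write $d=d_0+hd_1$. Let $\nu$ be the sum, over the circles of a resolution, of the map $X\mapsto1$, $1\mapsto0$ on that circle. Checking on merges and splits gives $d_0\nu-\nu d_0=2d_1$. In particular, $\nu$ is a chain map modulo $2$. If $z$ is an integral chain with $d_0z=2z'$, then $d_0\nu z=2(\nu z'+d_1z)$. Hence $\beta\nu=\nu\beta+b$ on $\Kh(L;\FF_2)$.
\end{proof}

For Theorem~\ref{thm:forest} we use three results from the literature.

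\begin{citethm}[{\cite[Section 3.2]{Shu14}}]\label{thm:double}
For every link $L$ and component $K$, we have $\dim\Kh(L;\FF_2)=2\dim\rKh(L,K;\FF_2)$.
\end{citethm}

\begin{citethm}[{\cite[Theorem 1.1]{Che}}]\label{thm:Cheng}
If $K$ is a nontrivial knot, then $\Kh(K;\ZZ)$ has a $\ZZ/2$ summand.
\end{citethm}

\begin{citethm}[{\cite{XZ}}]\label{thm:XZ}
A link $L$ with $n$ components satisfies $\dim\Kh(L;\FF_2)=2^n$ if and only if it is a forest of unknots.
\end{citethm}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
Throughout the proof, $h=t=0$. Fix a component $K$ and a basepoint $p\in K$. Multiplication by $X_p$ gives a short exact sequence of complexes
\[
0\longrightarrow C/X_pC\xrightarrow{\ \iota\ }C\xrightarrow{\ \pi\ }C/X_pC\longrightarrow0
\]
with $\iota\pi=X_p$. Since $\Kh(L;\ZZ)$ has no $2$-torsion, the universal coefficient theorem, Theorem~\ref{thm:double}, and this sequence give
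\begin{equation}\label{eq:chain}
\dim\Kh(L;\QQ)=\dim\Kh(L;\FF_2)=2\dim\rKh(L,K;\FF_2)\geq2\dim\rKh(L,K;\QQ)\geq\dim\Kh(L;\QQ).
\end{equation}
So both inequalities are equalities. In particular, on rational homology $\iota_*$ is injective and $\pi_*$ is surjective. (For knots, this consequence of the absence of $2$-torsion is the starting point of~\cite{GW}.)

(1) The first differential in $\rE^{\BS}(L,K)$ is the map $\widetilde\Xi_*$ induced by $\Xi_K$ on reduced homology. By Lemma~\ref{lem:u}, the map $2X_p\Xi_K$ is null-homotopic. Hence, over $\QQ$,
\[
\iota_*\,\widetilde\Xi_*\,\pi_*=(X_p\Xi_K)_*=0.
\]
Since $\iota_*$ is injective and $\pi_*$ is surjective, $\widetilde\Xi_*=0$.

(2) We induct on the number $n$ of components. The case $n=1$ is Theorem~\ref{thm:Cheng}, so suppose $n\geq2$. Let $K$ be any component. By part (1) and the hypothesis, $\rE^{\BS}(L,K)$ has no differentials at all. Therefore
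\begin{align*}
\dim\rKh(L,K;\QQ)&=\dim\rKh(K;\QQ)\cdot\dim\Kh(L\setminus K;\QQ)\\
&\leq\dim\rKh(K;\FF_2)\cdot\dim\Kh(L\setminus K;\FF_2)\\
&\leq\dim\rKh(L,K;\FF_2).
\end{align*}
The first line is Formula~\eqref{eq:redBS} over $\QQ$. The second is the universal coefficient theorem, and the third follows from Formula~\eqref{eq:redBS} over $\FF_2$.

By~\eqref{eq:chain}, the two ends of this display are equal. Since $\rKh(K;\QQ)\neq0$, it follows that $\Kh(L\setminus K)$ has the same dimension over $\QQ$ and $\FF_2$. That is, $\Kh(L\setminus K;\ZZ)$ has no $2$-torsion. The hypothesis on sublinks passes to $L\setminus K$, so by induction $L\setminus K$ is a forest of unknots.

This holds for every $K$. Since $n\geq2$, each component of $L$ belongs to one of these forests, and so is an unknot. The display and Theorem~\ref{thm:XZ} now give $\dim\rKh(L,K;\FF_2)=1\cdot2^{n-1}$. Hence $\dim\Kh(L;\FF_2)=2^n$ by Theorem~\ref{thm:double}, and $L$ is a forest of unknots by Theorem~\ref{thm:XZ}.
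\end{proof}

\begin{remark}\label{rem:limit}
The symmetry $y\mapsto y+\lambda h$ cannot by itself remove the hypothesis in Theorem~\ref{thm:forest}(2). Let $V$ have basis $v_0,v_1,v_2,v_3$, and define a differential by
\[
D(h,y)\,v_0=h^2v_1+hy\,v_2+y^2v_3,\qquad D(h,y)\,v_i=0\quad(i>0).
\]
The change of basis $v_1\mapsto v_1+\lambda v_2+\lambda^2v_3$, $v_2\mapsto v_2+2\lambda v_3$ conjugates $D(h,y)$ to $D(h,y+\lambda h)$. Both associated spectral sequences have zero first differential and nonzero second differential. To prove Conjecture~\ref{conj} along these lines, one would need a further property of links which excludes such behavior.
\end{remark}

\end{document}
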